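\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{booktabs,array,tabularx}
\usepackage{enumitem,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Differential Uniformity of $(n,n-k)$-Functions]{Nearly Optimal Differential Uniformity for $(n,n-k)$-Functions with $k$ Fixed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A function from $\F_2^n$ to $\F_2^{n-k}$ has differential uniformity at least $2^k$, and deleting $k$ output bits of an APN function gives at most $2^{k+1}$. By Nyberg's theorem, the lower value is impossible for $n>2k$. Carlet and Alsalami asked whether the upper value can be beaten when $k$ is much smaller than $n/2$. We show that it can, even when $k$ is fixed and $n$ is arbitrarily large. For every $k\geqslant14$ and every $n>k$, there is an $(n,n-k)$-function of differential uniformity less than $2^{k+1}$. The lower value is moreover asymptotically sharp. For each odd $k\geqslant47$ we obtain uniformity at most $2^k+8\sqrt{k+1}\,2^{7k/8}$ whenever $k+1$ divides $n+1$. For each large $k$ we obtain at most $(1+2^{-k/65})2^k$ for all $n$ outside a set whose density tends to zero as $k$ grows. The proofs combine Gold functions, trace criteria, and a relabeling table whose size does not depend on $n$.
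\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An \emph{$(n,m)$-function} is a map $F:\F_2^n\to\F_2^m$. Put
\[
 \delta_F(a,b):=\#\{x:F(x+a)+F(x)=b\},\qquad
 \Delta(F):=\max_{a\ne0,\,b}\delta_F(a,b).
\]
The \emph{differential uniformity} $\Delta(F)$ measures the resistance of an S-box to differential cryptanalysis \cite{BS,Nyberg94,Carlet}. S-boxes with $m<n$ occur in Feistel ciphers; those of DES have $(n,m)=(6,4)$. We write $\Delta(n,m)$ for the least differential uniformity of an $(n,m)$-function and put $k=n-m$. For $n>k\geqslant1$,
\begin{equation}\label{eq:trivial}
 2^k\leqslant\Delta(n,n-k)\leqslant2^{k+1}.
\end{equation}
The lower bound is the average of $\delta_F(a,b)$ over $b$. The upper bound, which we call the \emph{projection bound}, comes from deleting $k$ output coordinates of an almost perfect nonlinear (APN) function such as $x^3$. Nyberg proved that the lower bound is attained exactly when $n$ is even and $n\leqslant2k$ \cite{Nyberg91}. Since every $\delta_F(a,b)$ is even, it improves to $2^k+2$ in all other cases.

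This leaves a gap of almost a factor of two when $m>n/2$. Carlet and Alsalami constructed differentially $4$-uniform $(n,n-1)$-functions, and raised the question of whether uniformity below $2^{k+1}$ is possible for $k\geqslant2$ much smaller than $n/2$ \cite{CA}; see also \cite{CCQ}. Alsalami's differentially $8$-uniform $(n,n-2)$-functions \cite{Alsalami} match the projection bound. Carlet, Chen, and Qu studied the functions $\phi(z)x^{-1}$ on $\F_{2^m}\times\F_2^k$. They attained $2^k+2$ for $k=m-1$ and gave a method for smaller $k$ \cite{CCQ}. Niu, Chen, Qu, and Li developed that method and obtained further families below $2^{k+1}$ with $k\leqslant m-2$ \cite{NCQL}. Functions of this form cannot beat the projection bound once $m>2^k$ (Proposition~\ref{prop:barriers}), and the random construction also needs $2^k$ to grow with $n$. To our knowledge, no fixed $k$ was known for which $\Delta(n,n-k)<2^{k+1}$ holds for infinitely many $n$.

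We prove two upper bounds that do not deteriorate as $n$ grows. The first closes the gap in \eqref{eq:trivial} asymptotically for most dimensions. In particular,
\[
 \lim_{k\to\infty}\ \liminf_{n\to\infty}\ \frac{\Delta(n,n-k)}{2^k}=1.
\]
Thus Nyberg's restriction $m\leqslant n/2$ disappears if the differential probabilities may exceed $2^{-m}$ by any fixed factor greater than one. The second bound has no exceptional dimensions:
\[
 \Delta(n,n-k)<2^{k+1}\qquad\text{for all }n>k\geqslant14.
\]
Table~\ref{tab:results} lists the precise estimates.

\begin{table}[H]
\caption{Upper bounds for $\Delta(n,n-k)$ with $k$ fixed and $n$ arbitrarily large.}
\label{tab:results}
\centering\footnotesize
\begin{tabularx}{\textwidth}{@{}p{0.33\textwidth}p{0.10\textwidth}p{0.25\textwidth}X@{}}
\toprule
Range & Previous bound & Bound proved here & Statement\\
\midrule
$k\geqslant47$ odd, $k+1\mid n+1$ & $2^{k+1}$ & $2^k+8\sqrt{k+1}\,2^{7k/8}$ & Corollary~\ref{cor:progression}\\[2pt]
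$k$ large, $n$ outside a set of density at most $\exp(-ck/\log k)$ & $2^{k+1}$ & $(1+2^{-k/65})\,2^k$ & Corollary~\ref{cor:density}\\[2pt]
$k\geqslant14$, every $n>k$ & $2^{k+1}$ & $2^{k+1}-2^{k-12}$ & Theorem~\ref{thm:all}\\
\bottomrule
\end{tabularx}
\end{table}

Both constructions cut the domain into boundedly many copies of one large field, called \emph{slices}. A differential equation then splits into one equation for each pair of slices. For typical slices these equations behave independently, so in a large field all of them have their maximal number of solutions at some $(a,b)$. We choose slices for which identities prevent this.

In Section~\ref{sec:gold}, the slices are subfield multiples of a Gold permutation. Two distinct slices contribute exactly one solution, and the only irregularity comes from a slice paired with itself. A relabeling of the slices, controlled by a quadratic form, spreads that contribution over many input differences. In Section~\ref{sec:cubic}, almost all slices are affine perturbations of $x^3$, and trace identities force some of the equations to be unsolvable. Section~\ref{sec:tools} collects the elementary tools, and Section~\ref{sec:scope} describes what remains open.

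Several ingredients are known. Concatenating functions on a common field is the approach of \cite{CA,Alsalami,CCQ}. The unique solvability in Lemma~\ref{lem:distinct} is the perfect $c$-nonlinearity of Gold functions for $c$ in a subfield \cite[Theorem~3]{MRSYZ}. Changing the input of a Gold function by a trace of its value goes back to Budaghyan, Carlet, and Pott \cite{BCP}. In odd characteristic, Cilleruelo, Ruzsa, and Vinuesa obtained nearly uniform representation counts from unions of parabolas \cite{CRV}. Our contribution is the two constructions and their bounds, which are uniform in the size of the field.

\section{Projections, Concentration, and Trace Criteria}\label{sec:tools}

We identify any vector space or affine space of dimension $n$ over $\F_2$ with $\F_2^n$. Deleting one output coordinate merges the values $b$ in pairs, so
\begin{equation}\label{eq:projection}
 \Delta(n,m-1)\leqslant2\Delta(n,m).
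\end{equation}
Hence, for fixed $n$, the ratio $\Delta(n,n-k)/2^k$ does not increase with $k$.

We use the Chernoff--Hoeffding inequality in the following form \cite[Chapter~1]{DP}. If $X$ is a sum of independent random variables with values in $[0,L]$ and $\mathbb EX\leqslant\mu$, then
\begin{equation}\label{eq:chernoff}
 \Pr\bigl(X>(1+\varepsilon)\mu\bigr)\leqslant\exp\Bigl(-\frac{\varepsilon^2\mu}{3L}\Bigr)
 \qquad(0<\varepsilon\leqslant1).
\end{equation}
The next lemma is the standard bound for a random function.

\begin{lemma}[Small dimensions]\label{lem:random}
If $n>k$ and $9n\leqslant2^k$, then $\Delta(n,n-k)\leqslant2^k+3\sqrt{n2^k}$.
\end{lemma}
\begin{proof}
For a uniformly random $F$ and $a\ne0$, the number $\delta_F(a,b)/2$ is a sum of independent indicators and has mean $2^{k-1}$. Take $\varepsilon=3\sqrt{n/2^k}$ in \eqref{eq:chernoff}. Each of the fewer than $4^n$ pairs $(a,b)$ violates the bound with probability at most $\exp(-3n/2)<4^{-n}$.
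\end{proof}

Write $\tr$ for the absolute trace. Part (ii) below is a case of the cubic criterion of Berlekamp, Rumsey, and Solomon \cite{BRS}.

\begin{lemma}[Trace criteria]\label{lem:trace}
Let $r$ be odd, and let $A,B\in\F_{2^r}$ be not both zero.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $AB=0$, then $X\mapsto AX^2+BX$ permutes $\F_{2^r}$. Otherwise put $v=A/B^2$. The map is then two-to-one onto $\{y:\tr(vy)=0\}$, and in particular $\tr(v(A+B))=0$.
\item If $B\ne0$ and $\tr(A^3/B^2)=0$, then $X^4+AX^2+BX$ has at most two roots in $\F_{2^r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $AB=0$ of (i) is clear. Otherwise the substitution $X=(B/A)Y$ gives $(Y^2+Y)/v$, and $A+B$ is the image of $X=1$.

For (ii), suppose that the additive polynomial has four roots $0,x_1,x_2,x_1+x_2$. Then $A=x_1^2+x_1x_2+x_2^2$ and $B=x_1x_2(x_1+x_2)$. With $t=x_1/x_2$ and $p=t^2+t$,
\[
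 \frac{A^3}{B^2}=\frac{(p+1)^3}{p^2}=p+1+p^{-1}+p^{-2}.
\]
The trace of this element is $\tr(1)=1$, a contradiction.
\end{proof}

\section{Multiples of a Gold Permutation: Approaching the Lower Bound}\label{sec:gold}

\subsection{The bound and the dimensions it covers}

\begin{theorem}[Nearly optimal uniformity]\label{thm:gold}
Let $\ell\geqslant16$ and $1\leqslant j<\ell$ be integers such that
\[
 \eta:=7\sqrt\ell\;2^{(2\ell-3j)/4}\leqslant1.
\]
Then, for every odd $r\geqslant3$,
\[
 \Delta(\ell r+j,\ \ell r-\ell)\leqslant(1+\eta)\,2^{\ell+j}.
\]
\end{theorem}

\begin{corollary}[An arithmetic progression of dimensions]\label{cor:progression}
Let $k\geqslant47$ be odd. If $n>k$ and $k+1$ divides $n+1$, then
\[
 \Delta(n,n-k)\leqslant2^k+8\sqrt{k+1}\;2^{7k/8}.
\]
\end{corollary}

\begin{corollary}[Most dimensions]\label{cor:density}
There is an absolute constant $c>0$ with the following property. For every sufficiently large $k$, the inequality
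\[
 \Delta(n,n-k)\leqslant(1+2^{-k/65})\,2^k
\]
holds for all $n>k$ outside a periodic set of density at most $\exp(-ck/\log k)$.
\end{corollary}

Fix $\ell,j,r$ as in the theorem, and put
\[
 Q:=2^\ell,\qquad J:=2^j,\qquad P:=2^{\lfloor(2\ell-j)/4\rfloor},\qquad
 \varepsilon:=5P\sqrt{\ell/J}.
\]
The hypotheses give $2\ell/3<j<\ell$, and hence $16\leqslant P\leqslant J\leqslant Q/2$. Since $P\leqslant Q^{1/2}J^{-1/4}<2P$ and $\ell\geqslant16$,
\begin{equation}\label{eq:error}
 \varepsilon+\frac{4Q}{PJ}\leqslant(5\sqrt\ell+8)\,Q^{1/2}J^{-3/4}\leqslant\eta\leqslant1.
\end{equation}

Let $E=\F_Q$ and $K=\F_{Q^r}$, and let $\Tr:K\to E$ be the relative trace. As $r$ is odd, $\Tr$ is the identity on $E$. Define
\[
 H(x):=x^{Q+1},\qquad T(x):=\Tr H(x).
\]
The map $H$ permutes $K$, because $Q^r-1\equiv-2\pmod{Q+1}$. For $\lambda\in E$,
\begin{equation}\label{eq:expand}
 H(\lambda y)=\lambda^2H(y),\qquad
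 H(y+\lambda a)=H(y)+\lambda(y^Qa+ya^Q)+\lambda^2H(a).
\end{equation}
Our slices are the functions $H(x)/u$ with $u\in E^\times$.

\subsection{The equation for a pair of slices}

For $w\in E^\times$, let $\mathcal T_w$ be the set of functions $t:E\to E$ of the form
\[
 t(u)=\theta_1\,u(u+w)+\theta_2\,u\sqrt{u(u+w)}+\theta_3\,u^2,
 \qquad\theta_1,\theta_2,\theta_3\in E.
\]
This set has at most $Q^3$ elements and does not depend on $r$.

\begin{lemma}[Distinct slices]\label{lem:distinct}
Let $a,b\in K$ and $w\in E^\times$. There is a function $t\in\mathcal T_w$ such that, for every $u\in E\setminus\{0,w\}$, the equation
\[
 \frac{H(x)}u+\frac{H(x+a)}{u+w}=b
\]
has exactly one solution $x\in K$, and this solution satisfies
\[
 T(x)=t(u),\qquad T(x+a)=t(u+w).
\]
\end{lemma}
\begin{proof}
Put $u'=u+w$ and $x=y+(u/w)a$, so that $x+a=y+(u'/w)a$. When both terms are expanded by \eqref{eq:expand}, the bilinear parts cancel. The equation becomes
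\[
 \frac{w}{uu'}H(y)+\frac{H(a)}w=b.
\]
Let $y_0$ be the unique element of $K$ with $H(y_0)=b/w+H(a)/w^2$. It does not depend on $u$, and the unique solution is $y=\sqrt{uu'}\,y_0$. Applying \eqref{eq:expand} again gives the formulas for $T(x)$ and $T(x+a)$, with
\[
 \theta_1=T(y_0),\qquad
 \theta_2=\frac{\Tr(y_0^Qa+y_0a^Q)}w,\qquad
 \theta_3=\frac{T(a)}{w^2}.\qedhere
\]
\end{proof}

\begin{lemma}[Equal slices]\label{lem:equal}
Let $a\in K^\times$, $b\in K$, and $u\in E^\times$. The equation $H(x)+H(x+a)=ub$ has $Q$ solutions if $u\Tr(b/H(a))=1$, and none otherwise. Every solution satisfies
\[
 T(x)+T(x+a)=u\Tr b.
\]
\end{lemma}
\begin{proof}
With $x=a\xi$, the equation reads $\xi^Q+\xi+1=ub/H(a)$. The map $\xi\mapsto\xi^Q+\xi$ has kernel $E$ and image $\ker\Tr$, and $\Tr1=1$. The last assertion follows by applying $\Tr$ to the original equation.
\end{proof}

\subsection{The relabeling table}

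Choose $\F_2$-subspaces $V\subseteq Z\subset E$ with $|V|=P$ and $|Z|=J$, and a surjective $\F_2$-linear map $\pi:E\to V$. Let $U\subset E$ be a coset of $Z$ with $0\notin U$. We call the cosets of $V$ in $U$ \emph{cells}.

A \emph{table} consists of a permutation $\sigma$ of $U$ preserving every cell and a function $\varphi:U\to E^\times$ constant on every cell. For $\tau\in E$, put
\[
 I_\tau(u):=\sigma(u)+\pi\bigl(\varphi(u)\tau\bigr).
\]
On each cell, $I_\tau$ is $\sigma$ followed by a translation by an element of $V$. It is therefore a permutation of $U$ preserving every cell.

\begin{lemma}[Existence of a good table]\label{lem:table}
Put $M:=(1+\varepsilon)J/(P-1)$. There is a table with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $w\in Z\setminus\{0\}$, $t\in\mathcal T_w$, and $e\in w+V$,
\[
 \#\{u\in U:I_{t(u)}(u)+I_{t(u+w)}(u+w)=e\}\leqslant M.
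\]
\item For all $\alpha,\beta\in E$ and $e\in V$,
\[
 \#\{u\in U:\alpha u+\beta\ne0,\ \pi\bigl(\varphi(u)(\alpha u+\beta)\bigr)=e\}\leqslant M.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the restrictions of $\sigma$ to the cells and the values of $\varphi$ on the cells uniformly and independently.

Consider a count in (i). Given $\varphi$, the condition on $u$ prescribes the value of $\sigma(u)+\sigma(u+w)$ in $w+V$. Its probability is $1/P$ if $w\notin V$, and at most $1/(P-1)$ if $w\in V$. Group the elements $u$ by their cosets modulo $V+\F_2w$. Different groups involve disjoint sets of cells, so their contributions are independent. Each contribution is at most $2P$.

In (ii), the element $\varphi(u)(\alpha u+\beta)$ is uniform on $E^\times$ when $\alpha u+\beta\ne0$. The condition on $u$ therefore has probability at most $(Q/P)/(Q-1)\leqslant1/(P-1)$. The contributions of different cells are independent, and each is at most $P$.

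Apply \eqref{eq:chernoff} with $\mu=J/(P-1)$ and $L=2P$. Any one of the required inequalities fails with probability at most
\[
 \exp\Bigl(-\frac{\varepsilon^2J}{6P^2}\Bigr)=\exp(-25\ell/6)<Q^{-5}.
\]
There are at most $JQ^3P+Q^2P<Q^5$ inequalities, so some table satisfies all of them.
\end{proof}

\subsection{The function and its differential counts}

Fix a good table. Define $F:K\times U\to K/E$ by
\begin{equation}\label{eq:F-gold}
 F\bigl(x,I_{T(x)}(u)\bigr):=\frac{H(x)}u+E\qquad(x\in K,\ u\in U).
\end{equation}
This assigns exactly one value to each point, since every $I_\tau$ permutes $U$. The domain is an affine space of dimension $\ell r+j$ over $\F_2$, with difference space $K\times Z$. The target has dimension $\ell r-\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:gold}]
Fix a nonzero input difference $(a,e)\in K\times Z$ and an output difference $b+E$. As $\Tr$ is the identity on $E$, we may choose $b$ with $\Tr b=0$. By \eqref{eq:F-gold}, the corresponding differential count is the number of $(x,u,u',\kappa)\in K\times U^2\times E$ such that
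\begin{align}
 \frac{H(x)}u+\frac{H(x+a)}{u'}&=b+\kappa,\label{eq:value}\\
 I_{T(x)}(u)+I_{T(x+a)}(u')&=e.\label{eq:label}
\end{align}
The maps $I_\tau$ preserve cells, so \eqref{eq:label} forces $w:=u+u'$ to lie in $e+V$.

\emph{Solutions with $w\ne0$.} There are at most $PQ$ choices of $(w,\kappa)$. Fix one, and let $t\in\mathcal T_w$ be given by Lemma~\ref{lem:distinct} for $(a,b+\kappa,w)$. For each $u$, equation \eqref{eq:value} determines $x$, and \eqref{eq:label} becomes the condition counted in Lemma~\ref{lem:table}(i). These solutions therefore number at most $PQM$.

\emph{Solutions with $w=0$.} Such solutions require $e\in V$. They also require $a\ne0$, since otherwise \eqref{eq:label} gives $e=0$. Put
\[
 \alpha:=\Tr\bigl(b/H(a)\bigr),\qquad\gamma:=\Tr\bigl(1/H(a)\bigr).
\]
By Lemma~\ref{lem:equal} and the additivity of $\pi$, the number of solutions is $Q$ times the number of pairs $(u,\kappa)\in U\times E$ with
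\[
 u(\alpha+\gamma\kappa)=1,\qquad\pi\bigl(\varphi(u)u\kappa\bigr)=e.
\]
If $\gamma=0$, the first equation allows at most one $u$, and the second then allows $Q/P$ values of $\kappa$. If $\gamma\ne0$, then $u$ determines $\kappa$, and $u\kappa=(\alpha u+1)/\gamma$. This expression vanishes for at most one $u$, so Lemma~\ref{lem:table}(ii) allows at most $M+1$ pairs. Moreover $M+1\leqslant Q/(P-1)+1\leqslant2Q/P$. In both cases there are at most $2Q^2/P$ solutions.

Adding the two contributions gives
\[
 \frac{\Delta(F)}{QJ}\leqslant\frac{(1+\varepsilon)P}{P-1}+\frac{2Q}{PJ}
 \leqslant1+\varepsilon+\frac2{P-1}+\frac{2Q}{PJ}
 \leqslant1+\varepsilon+\frac{4Q}{PJ},
\]
where the last step uses $Q\geqslant2J$. The theorem follows from \eqref{eq:error}.
\end{proof}

\begin{remark}[Role of the relabeling]
The unmodified function $H(x)/u$ on $K\times U$ has balanced derivatives in all directions $(a,e)$ with $e\ne0$. For $e=0$ its largest count is $Q$, against an average of $J\leqslant Q/2$. The relabeling spreads these solutions over about $P$ values of $e$. It hardly increases the other counts, because for fixed $(w,\kappa)$ the values of $T$ at all $J$ solutions are governed by three parameters in $E$.
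\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:progression}]
Take $\ell=(k+1)/2\geqslant24$, $j=\ell-1$, and $r=(n+1)/\ell-1$. Then $r\geqslant3$ is odd, $\ell r+j=n$, and $\ell+j=k$. The quantity
\[
 \eta=7\sqrt\ell\;2^{(3-\ell)/4}=7\cdot2^{1/8}\sqrt{k+1}\;2^{-k/8}
\]
is less than $1$ at $\ell=24$ and decreases thereafter. Finally, $7\cdot2^{1/8}<8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Let $k$ be large. Call a prime $\ell\in(k/4,k/2]$ \emph{suitable} for $n$ if $2\ell$ divides $n+i$ for some $1\leqslant i\leqslant\ell/4$. Suppose that $n>k$ has a suitable prime, and put $j=\ell-i$ and $r=(n+i)/\ell-1$. Then $r\geqslant3$ is odd, $n=\ell r+j$, and $\ell+j<k$. Since $j\geqslant3\ell/4$,
\[
 \eta\leqslant7\sqrt\ell\;2^{-\ell/16}\leqslant7\sqrt k\;2^{-k/64}\leqslant2^{-k/65}.
\]
Theorem~\ref{thm:gold} and \eqref{eq:projection} give the stated bound for $n$.

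Now fix the parity of $n$. Suitability of $\ell$ then depends only on $n$ modulo $\ell$, and it holds for at least $\ell/8-1\geqslant\ell/9$ residues. By the Chinese remainder theorem, the integers with no suitable prime form a periodic set of density at most $(8/9)^h$, where $h$ is the number of primes in $(k/4,k/2]$. The prime number theorem gives $h\sim k/(4\log k)$.
\end{proof}

\section{Perturbations of the Cube: Beating the Projection Bound in Every Dimension}\label{sec:cubic}

The preceding construction needs a subfield whose degree is adapted to $n$. The next one works in every sufficiently large binary field of odd degree.

\subsection{The bound and the construction}

\begin{theorem}[All dimensions]\label{thm:all}
For all $n>k\geqslant14$,
\[
 \Delta(n,n-k)\leqslant2^{k+1}-2^{k-12}.
\]
For odd $n\geqslant25$, one also has $\Delta(n,n-13)\leqslant2^{14}-4$.
\end{theorem}

The notation of this section is independent of Section~\ref{sec:gold}. Let $r\geqslant13$ be odd and $K=\F_{2^r}$. Choose an $\F_2$-subspace
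\[
 Z=R\oplus W\subseteq K,\qquad1\in R,\qquad\dim R\in\{2,3\},\qquad\dim W=10.
\]
Write $\bar z$ for the $W$-component of $z\in Z$, and fix a linear form $s:Z\to\F_2$ with $s(1)=1$.

Identify the additive group of $W$ with $\F_{32}^2$. Using the arithmetic of $\F_{32}$, put
\[
 g_0(\xi,\zeta):=\tr(\xi\zeta),\qquad
 \Phi_0:=\{(\xi,\zeta):\xi\zeta\in\{0,1\}\}.
\]
By a \emph{plane} we mean an affine $\F_2$-subspace with four points. For $\zeta\ne0$, the set $\F_{32}\times\{\zeta\}$ is a union of eight disjoint planes and contains only two points of $\Phi_0$. We may therefore choose disjoint planes $\Pi_1,\Pi_2\subset W\setminus\Phi_0$. Pick $p_i\in\Pi_i$ and put
\[
 \Gamma:=\Pi_1\cup\Pi_2,\qquad\Phi:=\Phi_0\cup\{p_1,p_2\}.
\]
Define two functions $Z\to\F_2$ by
\[
 f(z):=\mathbf1_\Phi(\bar z),\qquad g(z):=g_0(\bar z)+\mathbf1_\Gamma(z).
\]
Note that $f$ is constant on cosets of $R$, whereas $\mathbf1_\Gamma$ is supported on eight points of $W$. Finally, choose $w_*\in W\setminus(\Phi\cup\Gamma)$, three distinct elements $z_0,z_1,z_2\in w_*+R$, and $\gamma\in K\setminus\F_2$.

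With arithmetic in $K$, put
\[
 P_z(X):=X^3+zX+s(z)z+f(z)(X^2+z)^2.
\]
The slices are
\[
 G_z(x):=
 \begin{cases}
 P_z\bigl(x+g(z)\bigr),&z\notin\{z_1,z_2\},\\
 x^3/\gamma,&z=z_1,\\
 (x^3+z_0x)/(\gamma+1),&z=z_2.
 \end{cases}
\]
Define $F:K\times Z\to K/\F_2$ by $F(x,z):=G_z(x)+\F_2$.

\begin{proposition}[The basic estimate]\label{prop:cubic}
One has $\Delta(F)\leqslant4|Z|-4$.
\end{proposition}

For the proof, fix $(a,d)\in K\times Z$, not both zero, and $b\in K$. Put
\[
 N(z):=\#\{x\in K:G_z(x)+G_{z+d}(x+a)\in\{b,b+1\}\}.
\]
The differential count is $\sum_zN(z)$, and the substitution $x\mapsto x+a$ shows that $N(z)=N(z+d)$. Define the \emph{deficit} of a set $S\subseteq Z$ by
\[
 D(S):=\sum_{z\in S}\bigl(4-N(z)\bigr).
\]
We must prove that $D(Z)\geqslant4$.

\subsection{Equal slices}

\begin{lemma}[Three incompatible equations]\label{lem:d-zero}
If $d=0$, then $D(Z)\geqslant4$.
\end{lemma}
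\begin{proof}
Here $a\ne0$. For each $z$ and each $y\in K$, the equation $G_z(x)+G_z(x+a)=y$ has degree two in $x$. Since $f(z_0)=0$, Lemma~\ref{lem:trace}(i) shows that it is solvable for $z=z_0,z_1,z_2$ precisely when, respectively,
\[
 \tr\frac{y+z_0a}{a^3}=1,\qquad
 \tr\frac{\gamma y}{a^3}=1,\qquad
 \tr\frac{(\gamma+1)y+z_0a}{a^3}=1.
\]
The three left sides sum to zero, so one of these conditions fails. Each of the two values $y=b,b+1$ thus contributes at most $2|Z|-2$ solutions.
\end{proof}

\subsection{Distinct slices}

From now on $d\ne0$. Call $z$ \emph{exceptional} if $z$ or $z+d$ belongs to $\{z_1,z_2\}$, and let $Z_{\rm ex}$ be the set of these at most four elements. For exceptional $z$, the polynomial $G_z(x)+G_{z+d}(x+a)$ has a nonzero cubic term, because $1$, $1/\gamma$, and $1/(\gamma+1)$ are distinct. Its degree is at most four. If $d\in R$, its degree is three, since $f$ vanishes on $w_*+R$. Thus $N(z)\leqslant8$ in general and $N(z)\leqslant6$ for $d\in R$, so
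\begin{equation}\label{eq:exceptional}
 D(Z_{\rm ex})\geqslant-16,\qquad\text{and}\qquad
 D(Z_{\rm ex})\geqslant-8\quad\text{if }d\in R.
\end{equation}

Split the remaining elements into the two classes
\[
 Z_\mu:=\{z\in Z\setminus Z_{\rm ex}:g(z)+g(z+d)=\mu\},\qquad\mu\in\F_2.
\]
Because $r$ is odd, exactly one value of $\mu$ satisfies $\tr(a+\mu)=1$. Call $z$ \emph{pure} if $f(z)=f(z+d)$, and \emph{mixed} otherwise.

\begin{lemma}[Counts within one class]\label{lem:class}
Fix $\mu\in\F_2$ and put $A=a+\mu$. For $z\in Z_\mu$, one has $N(z)\leqslant4$ if $z$ is pure and $N(z)\leqslant8$ if $z$ is mixed. Moreover, one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N(z)=2$ for all pure $z\in Z_\mu$.
\item There is an affine function $\lambda:Z\to\F_2$ such that, for all pure $z\in Z_\mu$,
\[
 N(z)=\begin{cases}4,&\lambda(z)=f(z)\tr A,\\0,&\text{otherwise}.\end{cases}
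\]
If $\lambda$ is constant on $R$, then also $N(z)\leqslant4$ for all mixed $z\in Z_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B=A^2+d$. Since $d\ne0$, the elements $A$ and $B$ are not both zero. For $z\in Z_\mu$ and $X=x+g(z)$,
\[
 G_z(x)+G_{z+d}(x+a)=P_z(X)+P_{z+d}(X+A).
\]
If $z$ is mixed, the right side is $X^4+AX^2+BX$ plus a constant, so $N(z)\leqslant8$. If $z$ is pure, it equals
\[
 AX^2+BX+f(z)B^2+\Lambda(z),
\]
where
\[
 \Lambda(z):=A^3+(z+d)A+s(z)d+s(d)(z+d)
\]
is an $\F_2$-affine function of $z$. In particular $N(z)\leqslant4$.

Apply Lemma~\ref{lem:trace}(i). If $AB=0$, each of the targets $b,b+1$ is attained once, and (a) holds. Otherwise put $v=A/B^2$. If $\tr v=1$, exactly one of the two targets is attained, and it is attained twice. Again (a) holds.

Suppose that $\tr v=0$. Since $\tr(vB^2)=\tr A$, the formula in (b) holds with $\lambda(z)=\tr\bigl(v(b+\Lambda(z))\bigr)$. We have $\Lambda(1)+\Lambda(0)=A+d+s(d)$ and $A+d=(A+B)+A^2$. Using $\tr v=\tr(v(A+B))=0$, we obtain
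\[
 \lambda(1)+\lambda(0)=\tr(vA^2)=\tr(A^3/B^2).
\]
If $\lambda$ is constant on $R$, this trace vanishes because $1\in R$. By Lemma~\ref{lem:trace}(ii), the additive map $X^4+AX^2+BX$ is then at most two-to-one. Hence $N(z)\leqslant4$ for mixed $z$.
\end{proof}

\begin{lemma}[Differences in $R$]\label{lem:d-in-R}
If $d\in R\setminus\{0\}$, then $D(Z)\geqslant8$.
\end{lemma}
\begin{proof}
Every $z$ is pure, so $N(z)\leqslant4$ on $Z_0\cup Z_1$. Let $\mu$ satisfy $\tr(a+\mu)=1$. Put $\rho=0$ if $\mu=1$, and choose $\rho\in R\setminus\{0,d\}$ if $\mu=0$. Since $g(z)+g(z+d)=\mathbf1_\Gamma(z)+\mathbf1_\Gamma(z+d)$ and $\Gamma\subset W\setminus\{w_*\}$, the four disjoint planes
\[
 \Pi_i+\rho,\qquad\Pi_i+\rho+d\qquad(i=1,2)
\]
lie in $Z_\mu$. On each of them, $f$ takes the value $1$ exactly once, so it is not affine there. In case (a) of Lemma~\ref{lem:class}, each plane has deficit $8$. In case (b), each contains a point with $N(z)=0$. Thus $D(Z_0\cup Z_1)\geqslant16$, and \eqref{eq:exceptional} completes the proof.
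\end{proof}

\subsection{Differences outside $R$}

Suppose that $\bar d=(d_1,d_2)\ne0$. For $\mu\in\F_2$, put
\[
 W_\mu:=\{w\in W:g_0(w)+g_0(w+\bar d)=\mu\}.
\]
This is the affine hyperplane $\tr(d_2\xi+d_1\zeta)=\mu+\tr(d_1d_2)$. It has $512$ points and is invariant under translation by $\bar d$. Call $w\in W_\mu$ \emph{regular} if $f(w)=f(w+\bar d)$ and neither $w$ nor $w+\bar d$ lies in $\Gamma\cup\{w_*\}$. For regular $w$, the coset $w+R$ consists of pure elements of $Z_\mu$, and $w+\bar d$ is regular as well.

\begin{lemma}[Regular and mixed elements]\label{lem:regular}
For each $\mu\in\F_2$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At least $352$ regular points $w\in W_\mu$ have $f(w)=0$.
\item At least one regular point $w\in W_\mu$ has $f(w)=1$.
\item At most $142|R|+16$ elements of $Z_\mu$ are mixed.
\end{enumerate}
\end{lemma}
\begin{proof}
The hyperplane $W_\mu$ contains exactly half of at least one coordinate axis. It therefore has at most $48$ points with $\xi\zeta=0$. Weil's bound for Kloosterman sums \cite[Theorem~5.45]{LN} gives
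\[
 \Bigl|\sum_{\xi\in\F_{32}^\times}(-1)^{\tr(d_2\xi+d_1/\xi)}\Bigr|\leqslant2\sqrt{32}<12.
\]
Hence $W_\mu$ contains at most $21$ of the $31$ points with $\xi\zeta=1$. It follows that $|W_\mu\cap\Phi|\leqslant71$, so at most $142$ points $w\in W_\mu$ have $w\in\Phi$ or $w+\bar d\in\Phi$. At most $18$ further points are excluded by $\Gamma\cup\{w_*\}$. As $512-142-18=352$, this proves (i).

If $z\in Z_\mu$ is mixed and $z,z+d\notin\Gamma$, then $\bar z$ is one of those at most $142$ points. At most $16$ elements have $z\in\Gamma$ or $z+d\in\Gamma$. This proves (iii).

For (ii), it suffices to find $w\in W_\mu$ with $w,w+\bar d\in\Phi_0$, because $\Phi_0$ avoids $\Gamma\cup\{w_*\}$. The function $g_0$ equals $0$ on the axes and $\tr(1)=1$ on the hyperbola $\xi\zeta=1$. For $\mu=0$, take $w=(d_1,0)$. For $\mu=1$, take $w=(1/d_2,d_2)$ if $d_2\ne0$, and $w=(d_1,1/d_1)$ otherwise.
\end{proof}

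\begin{lemma}[Differences outside $R$]\label{lem:d-outside}
If $d\notin R$, then $D(Z)\geqslant16$.
\end{lemma}
\begin{proof}
By \eqref{eq:exceptional}, it suffices to show that $D(Z_\mu)\geqslant0$ for both values of $\mu$, and that $D(Z_\mu)\geqslant32$ when $\tr(a+\mu)=1$. Fix $\mu$ and apply Lemma~\ref{lem:class}.

Suppose first that (a) holds, or that (b) holds with $\lambda$ nonconstant on $R$. Then $N$ has average $2$ on $w+R$ for every regular $w$. Other pure elements have nonnegative deficit, and each mixed element has deficit at least $-4$. Lemma~\ref{lem:regular} gives
\[
 D(Z_\mu)\geqslant2\cdot352|R|-4(142|R|+16)=136|R|-64>32.
\]

In the remaining case, (b) holds and $\lambda$ is constant on every coset of $R$. Then $N\leqslant4$ throughout $Z_\mu$, so $D(Z_\mu)\geqslant0$. Assume in addition that $\tr(a+\mu)=1$. If $\lambda$ agreed with $f$ at every regular point, it would vanish on more than half of $W_\mu$ by Lemma~\ref{lem:regular}(i). Being affine, it would vanish on all of $W_\mu$, contrary to Lemma~\ref{lem:regular}(ii). Hence $\lambda(w)\ne f(w)$ for some regular $w$. The function $N$ then vanishes on $w+R$, and by the symmetry $N(z)=N(z+d)$ also on the different coset $w+\bar d+R$. Therefore $D(Z_\mu)\geqslant8|R|\geqslant32$.
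\end{proof}

\subsection{Completion of the proof}

Lemmas~\ref{lem:d-zero}, \ref{lem:d-in-R}, and~\ref{lem:d-outside} cover all nonzero input differences and prove Proposition~\ref{prop:cubic}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The function $F$ has $r+\dim Z$ input bits and $r-1$ output bits. For odd $n\geqslant25$, take $\dim R=2$ and $r=n-12$. For even $n\geqslant26$, take $\dim R=3$ and $r=n-13$. Proposition~\ref{prop:cubic} gives, respectively,
\[
 \Delta(n,n-13)\leqslant2^{14}-4,\qquad
 \Delta(n,n-14)\leqslant2^{15}-4.
\]
By \eqref{eq:projection}, the first assertion follows for $n\geqslant25$. If $14\leqslant k<n\leqslant24$, Lemma~\ref{lem:random} gives $\Delta(n,n-k)<\frac98\,2^k$.
\end{proof}

\section{Comparisons and Limitations}\label{sec:scope}

\subsection{Two classes that cannot beat the projection bound}

The following elementary observation shows why quadratic functions, and the functions considered in \cite{CCQ}, do not suffice for fixed $k$. We use the convention $0^{-1}=0$.

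\begin{proposition}[Quadratic and inverse-type functions]\label{prop:barriers}
Let $F$ be an $(m+k,m)$-function. Then $\Delta(F)\geqslant2^{k+1}$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ has algebraic degree at most two and $m>k$;
\item $F(x,z)=\phi(z)x^{-1}$ for some $\phi:\F_2^k\to\F_{2^m}$, and $m>2^k$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i), the derivatives are affine, so $\Delta(F)$ is a power of two. It exceeds $2^k$ by Nyberg's theorem.

In (ii), use the input difference $(1,0)$. If some $\phi(z)$ is zero, the output difference $0$ occurs at least $2^m\geqslant2^{k+1}$ times. Otherwise, since $m>2^k$, there is $b\ne0$ with $\tr(\phi(z)/b)=0$ for all $z$. Each of the $2^k$ equations $x^2+x=\phi(z)/b$ then has two roots outside $\F_2$, and all of them give the output difference $b$.
\end{proof}

\subsection{Explicitness and remaining cases}

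The functions of Section~\ref{sec:cubic} are explicit. Those of Section~\ref{sec:gold} are explicit apart from the table in Lemma~\ref{lem:table}. That table depends only on $(\ell,j)$, can be found by a finite search, and serves for every odd $r\geqslant3$. We have not optimized the constants, and we make no claim about other design criteria for S-boxes.

Our methods leave two questions open. The first is whether the projection bound can be beaten for infinitely many $n$ when $2\leqslant k\leqslant12$. This includes the existence of an infinite family of differentially $6$-uniform $(n,n-2)$-functions. The second is whether the exceptional set in Corollary~\ref{cor:density} can be removed. Theorem~\ref{thm:gold} requires $\ell\nmid n$, so it gives nothing when $n$ is divisible by every integer up to $k$. In those dimensions we obtain only the bound of Theorem~\ref{thm:all}.

\section{Conclusion}

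For $k\geqslant14$, the projection bound $2^{k+1}$ is not optimal in any dimension. For large fixed $k$ and most $n$, the least differential uniformity of an $(n,n-k)$-function equals $2^k$ up to a relative error that is exponentially small in $k$. Both results reduce the differential equations over an arbitrarily large field to conditions on a bounded set of slice labels.

\end{document}
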